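\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sums}{\mathit{sums}}

\begin{document}

\title{Minimal Critical Strings of Search Schemes:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kucherov, Salikhov and Tsur determined the lexicographically minimal critical
string of a $k$-mismatch search scheme with $k+1$ or $k+2$ parts. We give a
short, self-contained proof of their result, in which the case analysis for
odd $k$ is replaced by one paragraph of counting. We then deduce a formula for
the minimal critical string with any number of parts.
\end{abstract}

\section{Introduction}

A bidirectional text index lets a search start anywhere in the pattern and grow
the matched region on either side. This freedom is valuable when errors are
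allowed, since backtracking is much cheaper if the errors are met late.
Lam et al.~\cite{Lam} exploited it by splitting the pattern into parts and
running several searches, each responsible for some of the ways in which the
errors can fall among the parts.

Kucherov, Salikhov and Tsur~\cite{KST} formalized such strategies as
\emph{search schemes}. The cost of a scheme is typically dominated by the search
whose string of error bounds is lexicographically largest, and they called this
string \emph{critical}. Their main combinatorial result
\cite[Theorems 7 and 8]{KST} gives the smallest possible critical string for $k$
errors and $k+1$ or $k+2$ parts. Schemes have since been designed by integer
programming and by heuristics~\cite{Kianfar,Renders,Gottlieb},
see~\cite{Survey} for a survey. We know of no other proof of the result,
and of no formula for other numbers of parts.

The hard case is that of $k+1$ parts with $k$ odd. The proof in~\cite{KST}
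uses an inductive lemma to describe the error distributions with no substring
$01^j0$, and decomposes them into blocks of several types. It then covers all
distributions by three families of searches, through a case analysis on the
succession of block types and on the two ends of the string.

In this paper, we show that no structural description is needed. We group the
parts in pairs. If an error distribution admits no good search, then every pair
with a single error can borrow an error from another pair, leaving each pair
with at least two. That makes $k+1$ errors, one too many.
Section~\ref{sec:search} gives the definitions, and Section~\ref{sec:optimal}
contains the whole proof. Section~\ref{sec:general}, on which the proof does not
depend, extends the result to any number of parts.

The easy steps stay close to earlier work. The strings used for the lower bounds
in Section~\ref{sec:optimal} come from~\cite{KST}, and Lemma~\ref{lem:readings} is
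implicit in the greedy algorithm of that paper. Our argument for even $k$
is a non-inductive form of the one given there. For $k+2$ parts, the key fact is
that a substring $01^j0$ is unavoidable. This is \cite[Lemma 6(i)]{KST}, and it
also underlies the seeds of Vroland, Salson and Touzet~\cite{VST}. We prove all
of these steps in full.

\section{Bidirectional search}\label{sec:search}

Let the pattern be split into $p$ parts. A distribution of errors is a string
$A$ of $p$ nonnegative integers, and its \emph{weight} is the sum of its letters.
An \emph{order} is a permutation $\pi$ of $\{1,\ldots,p\}$ such that
$\{\pi(1),\ldots,\pi(i)\}$ is an interval for every $i$. We call
\[ A_\pi=A[\pi(1)]\,A[\pi(2)]\cdots A[\pi(p)] \]
a \emph{reading} of $A$. Any substring of $A$, taken in either direction, is the
beginning of some reading. We write $\sums(R)$ for the string of prefix sums of
$R$. For example, $A=2010$ and $\pi=2341$ give $A_\pi=0102$ and
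$\sums(A_\pi)=0113$.

A \emph{search} $(\pi,L,U)$ consists of an order and two strings of length $p$
over $\{0,\ldots,k\}$. It \emph{covers} $A$ if
\[ L[i+1]\le \sums(A_\pi)[i]\le U[i] \qquad (1\le i\le p), \]
where $L[p+1]=0$.\footnote{The formula in~\cite{KST} leaves it implicit that the
letters are summed in the order $\pi$. Some authors~\cite{Kianfar} use $L[i]$ in
place of $L[i+1]$, and require all weights up to $k$ to be covered. Neither
change matters here, since the schemes we build have $L=0\cdots0$.}
A \emph{$k$-mismatch search scheme} is a set of searches that together cover all
strings of weight $k$. Its \emph{critical string} is the largest of its
$U$-strings, and $\alpha(k,p)$ is the smallest critical string among all such
schemes with $p$ parts. Here and below, strings are compared lexicographically.
Note that $R<R'$ if and only if $\sums(R)<\sums(R')$.

\section{Critical strings of optimal search schemes}\label{sec:optimal}

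We first restate the problem in terms of readings.

\begin{lemma}\label{lem:readings}
Let $W$ have length $p$ and weight $k$. Suppose that
\begin{itemize}
\item[(i)] every string $A$ of length $p$ and weight $k$ has a reading
that is at most $W$, and
\item[(ii)] every reading of $W$ is at least $W$.
\end{itemize}
Then $\alpha(k,p)=\sums(W)$.
\end{lemma}
\begin{proof}
For each $A$, choose $\pi$ with $A_\pi\le W$ and take the search
$(\pi,0\cdots0,\sums(A_\pi))$. This gives a scheme with critical string at most
$\sums(W)$. Conversely, any scheme has a search $(\pi,L,U)$ covering $W$, and
then $U\ge\sums(W_\pi)\ge\sums(W)$.
\end{proof}

\begin{theorem}[\cite{KST}]\label{thm:one}
If $k$ is odd, then $\alpha(k,k+1)=013355\cdots kk$. If $k$ is even, then
$\alpha(k,k+1)=02244\cdots kk$. (For $k=1$ and $k=0$, these strings are $01$
and $0$.)
\end{theorem}
\begin{proof}
Let $k$ be odd. We apply Lemma~\ref{lem:readings} to $W=01(20)^{(k-1)/2}$.

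For (i), suppose that every reading of $A$ exceeds $W$. Cut $A$ into $(k+1)/2$
consecutive pairs of letters. No pair is $00$, since a reading that starts with
$00$ is smaller than $W$. Let $Q$ be a pair of weight $1$. Read $Q$ as $01$,
continue rightwards to the end of $A$, and then leftwards to its beginning.
This reading exceeds $W$, so after $Q$ it meets a first pair $Q'$ that is not
read as $20$, and $Q'$ is read as something larger than $20$. Hence $Q'$ has
weight at least $3$, and its letter nearer to $Q$ is at least $2$.
Let every such $Q$ borrow one unit of weight from its $Q'$.
All pairs lying between $Q$ and $Q'$ have weight $2$, so $Q'$ lends to at most
one pair on each side. If it lends to both sides, then both of its letters are
at least $2$, and its weight is at least $4$. Thus, after the borrowing, every
pair has weight at least $2$. So $A$ has weight at least $k+1$, a contradiction.

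For (ii), the only reading that starts at the first position of $W$ is $W$
itself. Every other reading starts with a positive letter or with $02$.

Now let $k$ be even, and take $W=0(20)^{k/2}$.

For (i), if two adjacent letters of $A$ have sum at most $1$, then some reading
starts with $00$ or $01$ and is smaller than $W$. Otherwise, each of the $k/2$
consecutive pairs following $A[1]$ has weight at least $2$. As the total weight
is $k$, we get $A[1]=0$, and each of these pairs is $02$, $11$ or $20$.
So $A$ itself is a reading that is at most $W$.

For (ii), any two adjacent letters of $W$ have sum $2$. The first $i$ letters of
a reading occupy an interval, so their sum is at least
$2\lfloor i/2\rfloor=\sums(W)[i]$.
\end{proof}

To see the argument at work, take $k=5$ and $A=01\,21\,10$. Starting from the
left pair gives the reading $01\,21\,10$, which exceeds $W=01\,20\,20$. The
middle pair has only one unit to spare, so it cannot also obstruct the right
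pair. Indeed, starting from the right pair gives $01\,12\,10<W$.

\begin{theorem}[\cite{KST}]\label{thm:two}
If $k\ge1$, then $\alpha(k,k+2)=0123\cdots(k-1)kk$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:readings} to $W=01^k0$.
For (i), suppose that every reading of $A$ exceeds $W$. Then $A$ has no substring
$01^j0$ with $j\ge0$, so there is a letter at least $2$ between any two
successive zeros. Let each zero but the last borrow one unit from such a letter
lying between it and the next zero. Afterwards at most one letter is zero, so
$A$ has weight at least $k+1$, a contradiction.
For (ii), a reading of $W$ that starts with $0$ starts at an end of $W$, and
therefore equals $W$.
\end{proof}

\paragraph{Explicit schemes.}
Lemma~\ref{lem:readings} uses one search per string, but the proofs also give
small schemes. Put $T=\sums(W)$. If $A_\pi\le W$, then $\sums(A_\pi)$ is bounded
entry by entry either by $T$ or by one of the strings
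$T[1..i-1]\,(T[i]-1)\,k\cdots k$ with $W[i]>0$. Each proof needs only $O(k)$
orders, so $O(k^2)$ searches suffice. For odd $k$ and $k+1$ parts, we used
$k+1$ orders, one starting in each part. No optimal scheme can use fewer, since
a search with $U[1]=0$ that covers $1\cdots101\cdots1$ must start at the zero.
For $k=3$, our orders are $1234$, $2134$, $3421$ and $4321$, which are those of
the 4-part scheme in the appendix of~\cite{KST}.

\section{Any number of parts}\label{sec:general}

We now derive all values of $\alpha$ from Theorem~\ref{thm:one}.
For $k\ge0$ and $p\ge1$, put
\[ \rho=(k+1)/p,\qquad g=\gcd(k+1,p),\qquad t=p/g, \]
so that $i\rho$ is an integer exactly when $t$ divides $i$. Call an index
\emph{exceptional} if it equals $jt$, where $1<j<g$ and $g-j$ is odd.

\begin{theorem}\label{thm:all}
For $1\le i\le p$, the $i$-th letter of $\alpha(k,p)$ is $i\rho$ if $i$ is
exceptional, and $\lceil i\rho\rceil-1$ otherwise.
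\end{theorem}

For example, $\alpha(3,6)=011233$ and $\alpha(2,6)=001222$. Bounds of the form
$\lceil i\rho\rceil-1$ on prefix sums are familiar from the cycle
lemma~\cite{DM} and from suffix filters~\cite{KN}. The first case of the upper
bound below is an argument of that kind.

\begin{proof}
Let $T$ be the claimed string. Put $\tau(i)=T[i]-i\rho$ and $\tau(0)=0$.
Then $\tau$ is $0$ at exceptional indices, $-1$ at the other positive multiples
of $t$, and strictly between $-1$ and $0$ at non-multiples of $t$. Define $W$ by
$\sums(W)=T$. Its letters $\rho+\tau(i)-\tau(i-1)$ are integers greater than
$-1$, and its weight is $T[p]=k$. We verify the conditions of
Lemma~\ref{lem:readings}.

Define the \emph{excess} of a string to be its weight minus $\rho$ times its
length. For a reading $R$, let $e_R(i)$ be the excess of $R[1..i]$. Comparing $R$
with $W$ is the same as comparing the sequences $e_R$ and $\tau$. Since
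$e_R(i)-\tau(i)$ is an integer and $\tau(i)\ge-1$,
\begin{equation}\label{eq:neg}
e_R(i)<0 \quad\text{implies}\quad e_R(i)\le\tau(i).
\end{equation}

We begin with (i). Suppose first that $A$ has a substring of excess less than
$-1$, and let $B$ be a shortest one. Every nonempty proper prefix of $B$ has
negative excess, because the rest of $B$ has excess at least $-1$. The excess of
$B$ itself is less than $\tau(|B|)$. By~\eqref{eq:neg}, a reading that starts
with $B$ is smaller than $W$.

Suppose now that every substring has excess at least $-1$. Let $h(x)$ be the
excess of $A[1..x]$, so that $A[a+1..b]$ has excess $h(b)-h(a)$. As $h(0)=0$ and
$h(p)=-1$, we have $-1\le h(x)\le0$ for all $x$, with strict inequalities when
$t$ does not divide $x$. Cut $A$ into $g$ blocks of length $t$, and replace each
block by its excess plus $1$. This gives a string of $g$ nonnegative integers of
weight $g-1$. By Theorem~\ref{thm:one}, it has a reading whose string of prefix
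sums is at most $\alpha(g-1,g)$, and the $j$-th letter of $\alpha(g-1,g)$ is
$j+\tau(jt)$. Let $R$ be the reading of $A$ that takes the blocks in the same
order, the first one from left to right. Then
\begin{equation}\label{eq:blocks}
\bigl(e_R(t),e_R(2t),\ldots,e_R(gt)\bigr)\le
\bigl(\tau(t),\tau(2t),\ldots,\tau(gt)\bigr)
\end{equation}
lexicographically.

Assume that $R>W$, with the first difference at position $i$.
By~\eqref{eq:blocks}, $(j-1)t<i<jt$ for some $j$, and $e_R\le\tau$ at both
$(j-1)t$ and $jt$. At one of these two indices $\tau$ equals $-1$. The
substring $A[a+1..b]$ read at that moment therefore has $h(a)=0$ and $h(b)=-1$.
The substring read after $i$ steps is $A[a+1..x]$ or $A[x+1..b]$, where $t$ does
not divide $x$. Its excess is $h(x)$ or $-1-h(x)$, and both are negative.
By~\eqref{eq:neg}, this contradicts the choice of $i$. Hence $R\le W$.

For (ii), assume that a reading $R$ of $W$ is smaller than $W$, with the first
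difference at position $i$. Let $W[a+1..a+i]$ be the substring read after $i$
steps. Then $\tau(a+i)-\tau(a)\le\tau(i)-1$, which forces $\tau(a)=\tau(i)=0$
and $\tau(a+i)=-1$. In particular $a\ne0$, so $a$ and $i$ are exceptional while
$a+i$ is not. For odd $g$ this is impossible, since the exceptional indices are
the positive even multiples of $t$ up to $p$. For even $g$, they are
$3t,5t,\ldots,(g-1)t$. Then $i>2t$, so $e_R(2t)=\tau(2t)=-1$. But the only $x$
with $\tau(x)=0$ and $\tau(x+2t)=-1$ is $x=0$. The first $2t$ steps thus read a
prefix of $W$, which contradicts $a\ne0$.
\end{proof}

\section{Conclusions}

Once searches are replaced by readings, the minimal critical strings
of~\cite{KST} follow from counting errors in single parts or in pairs of parts.
The case of $k+1$ parts then determines the answer for every number of parts.
The critical string is only a proxy for running time, which also depends on the
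number of searches and on their lower bounds. It would be interesting to
determine how many searches are needed to attain $\alpha(k,p)$ in general.

\begin{thebibliography}{9}

\bibitem{Survey}
L.~Depuydt, J.~Fostier, S.~Gottlieb, G.~Kucherov, K.~Reinert, and L.~Renders.
Search schemes for approximate pattern matching: an overview.
\emph{OASIcs}, vol.~131, article~9, 2025.

\bibitem{DM}
A.~Dvoretzky and T.~Motzkin.
A problem of arrangements.
\emph{Duke Mathematical Journal}, 14:305--313, 1947.

\bibitem{Gottlieb}
S.~G. Gottlieb and K.~Reinert.
SeArcH schemes for Approximate stRing mAtching.
\emph{NAR Genomics and Bioinformatics}, 7(1), 2025.

\bibitem{KN}
J.~K\"arkk\"ainen and J.~C. Na.
Faster filters for approximate string matching.
In \emph{Proc.\ ALENEX}, 2007.

\bibitem{Kianfar}
K.~Kianfar, C.~Pockrandt, B.~Torkamandi, H.~Luo, and K.~Reinert.
Optimum search schemes for approximate string matching using bidirectional
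FM-index. arXiv:1711.02035.

\bibitem{KST}
G.~Kucherov, K.~Salikhov, and D.~Tsur.
Approximate string matching using a bidirectional index.
\emph{Theoretical Computer Science}, 638:145--158, 2016.
Statement numbers refer to arXiv:1310.1440.

\bibitem{Lam}
T.~W. Lam, R.~Li, A.~Tam, S.~Wong, E.~Wu, and S.~M. Yiu.
High throughput short read alignment via bi-directional BWT.
In \emph{Proc.\ IEEE BIBM}, pages 31--36, 2009.

\bibitem{Renders}
L.~Renders, L.~Depuydt, S.~Rahmann, and J.~Fostier.
Automated design of efficient search schemes for lossless approximate pattern
matching. In \emph{Proc.\ RECOMB}, 2024.

\bibitem{VST}
C.~Vroland, M.~Salson, and H.~Touzet.
Lossless seeds for searching short patterns with high error rates.
In \emph{Proc.\ IWOCA}, 2014.

\end{thebibliography}

\end{document}
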